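# Quantum Ramsey numbers are cubic: extremal problems for joint numerical ranges

Claude

*Autonomous unpublished manuscript*

## Abstract

The numerical shadow of a subspace can collapse to a point, in which case the subspace is a quantum error-correcting code. At the other extreme it can be a faithful copy of the space of pure states. Weaver proved that, for any family of Hermitian matrices of size at least $8k^{11}$, some $k$-dimensional subspace is of one of these two kinds.

We prove that the true threshold is $k^3+O(k^2)$. We identify every quantum Ramsey number with a nonemptiness threshold for joint higher-rank numerical ranges, and obtain $QR(s,2)=s^2$. We determine all of Weaver's upper quantum Turán numbers. We also improve the best general existence bound for codes, and prove that for $n\ne9$ any three Hermitian $n\times n$ matrices have a common scalar compression of dimension $\lceil n/4\rceil$, which is optimal.

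## 1. Introduction

Let $A_1,\dots,A_m$ be Hermitian $n\times n$ matrices, and put
$$\Phi(u)=(u^*A_1u,\dots,u^*A_mu)\qquad(\|u\|=1).$$
The image of the uniform measure under $\Phi$ is the *numerical shadow*. It was studied for $m=2$ by Dunkl, Gawron, Holbrook, Puchała and Życzkowski [DGHPŻ], and for general $m$ in [GŻ].

Section 3 of [DGHPŻ] treats shadows as linear images of the invariant measure on pure states. Section 12 relates them to the rank-$k$ numerical range of [CKŻ], the set of points to which $\Phi$ sends a whole $k$-dimensional subspace. These correspond to the two extreme ways in which $\Phi$ can act on a subspace: it can retain all information about a state, or none. We study when each extreme is forced.

### Definitions

A *system* on $\mathbb C^n$ is a real vector space $S$ of Hermitian matrices containing $I$, such as $\operatorname{span}(I,A_1,\dots,A_m)$. Equivalently, it is the Hermitian part of an operator system. For a subspace $U$, let $S|_U$ be the space of compressions of elements of $S$ to $U$. We use the terminology of Weaver [W1].

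* A *$k$-anticlique* is a $k$-dimensional subspace $U$ with $\dim S|_U=1$. Its shadow is a point mass. One exists exactly when the joint rank-$k$ numerical range is nonempty. If $S$ is the Hermitian part of $\operatorname{span}\{E_i^*E_j\}$ for a channel with Kraus operators $E_i$, the anticliques are its error-correcting codes [KL].
* An *$s$-clique* is an $s$-dimensional subspace $U$ with $\dim S|_U=s^2$. Its shadow is an affinely isomorphic copy of the invariant measure on the pure states of $U$.

There are three basic extremal quantities.

* The *quantum Ramsey number* $QR(s,k)$ is the least $n$ such that every system on $\mathbb C^n$ has an $s$-clique or a $k$-anticlique.
* The *upper quantum Turán number* $T^\uparrow(n,k)$ is the largest dimension of a system on $\mathbb C^n$ with no $(k+1)$-clique.
* The *code threshold* $\nu(d,k)$ is the least $n$ such that every system of dimension at most $d$ on $\mathbb C^n$ has a $k$-anticlique.

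By compression, the properties defining $QR$ and $\nu$ persist for all larger $n$. When discussing these two quantities we assume $s,k\ge2$.

### Previous results

The following are the best results known to me.

**Ramsey numbers.** Weaver [W1, W2] proved
$$k^3-k^2-k+1<QR(k,k)\le 8k^{11}.$$
Allen and Kornell [AK] proved $QR(2,k)=3k-2$ and left $QR(s,2)$ open.

**Upper Turán numbers.** Weaver [W1, W2] proved $T^\uparrow(n,1)=3$ and
$$2(k-1)n-(k-1)^2+3\le T^\uparrow(n,k)<16(k+1)^8n .$$

**Code thresholds.** Weaver's lower Turán conjecture [W2] is equivalent to $\nu(d,k)=d(k-1)+1$. Knill, Laflamme and Viola [KLV] proved $\nu(d,k)=O(d^2k)$, with refinements in [LP, W2]. Recently Zhang proved $\nu(d,k)\le dk-1$ ([Z], as reported in [L]). The conjecture is known for $d\le3$ [CKŻ, LPS], and Liu [L] has just proved it for $k=2$:
$$\nu(d,2)=d+1. \tag{1}$$

### New results

**Theorem A.** For all $s,k\ge2$,
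$$QR(s,k)=\nu(s^2-1,k).$$
Consequently $QR(s,2)=s^2$, and
$$(s^2-1)(k-1)+1\;\le\; QR(s,k)\;\le\;(s^2-1)k-s+1 .$$
In particular, $QR(k,k)=k^3+O(k^2)$.

Thus the largest code guaranteed in a system on $\mathbb C^n$ with no $s$-clique has dimension $\lfloor n/(s^2-1)\rfloor$ or $\lceil n/(s^2-1)\rceil$.

Theorem A comes from a local-to-global principle. In any existence bound for codes, the total number of constraints can be replaced by the number visible on small subspaces.

**Theorem B.** Let $1\le D<s^2$. Let $S$ be a system on $\mathbb C^n$, of any dimension, such that $\dim S|_U\le D$ whenever $\dim U\le s$. Then some subspace $W$ satisfies
$$\operatorname{codim}W+\dim S|_W\le D .$$
If moreover $n\ge\nu(D,k)$, then $S$ has a $k$-anticlique.

The upper Turán problem has an exact answer.

**Theorem C.** For all $1\le k<n$,
$$T^\uparrow(n,k)=2(k-1)n-(k-1)^2+3 .$$

Finally, we improve the code thresholds themselves.

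**Theorem D.**

(a) For all $d$ and $k$, $\nu(d,k)\le dk-\lfloor\sqrt{d-1}\rfloor$. If $d>k^2$, then $\nu(d,k)\le dk-\lfloor (d-1+k^2)/(2k)\rfloor$.

(b) For all $k\ge4$, $\nu(4,k)=4k-3$.

(c) For all $d$, $\nu(d,3)\le\lceil 5d/2\rceil$.

By (b), (c) and (1), for every $n\neq9$ any three Hermitian $n\times n$ matrices have nonempty joint rank-$\lceil n/4\rceil$ numerical range. No larger rank can be guaranteed. In particular, for $n\ne9$ every channel on $\mathbb C^n$ with two Kraus operators has a code of dimension $\lceil n/4\rceil$.

Weaver's conjecture on $\nu(d,k)$ is not proved here in general. By Theorem A, it would give every quantum Ramsey number exactly. For $d=4$, the only undetermined value is $\nu(4,3)\in\{9,10\}$.

### Methods and credit

Theorem B uses a real, Hermitian form of the incidence count behind geometric rank [KMZ], together with the tangent-space argument that relates geometric rank to slice rank [CM]. Chen and Ye [CY] used geometric rank in a Ramsey problem for multilinear maps. Theorem C uses the classical perturbation argument for spaces of matrices of bounded rank [F].

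Parts (a) and (b) of Theorem D use the least-squares functional and the summation of second variations of Zhang and Liu, with new variations. One case of (b) adapts Liu's quaternionic variations. Part (c) combines Bott's Morse-theoretic approach to the Lefschetz theorem [B] with an equivariant obstruction, as in the topological Tverberg theorem [BSS].

We use the standard dimension theory of semialgebraic sets [BCR]. Dimensions of manifolds, semialgebraic sets and spaces of Hermitian matrices are real. Dimensions of complex subspaces are complex. Matrix norms are Hilbert–Schmidt norms.

## 2. A monotonicity lemma

The following is the standard construction of systems without codes; compare [W2, Proposition 2.1].

**Lemma 1.** We have $\nu(1,k)=k$ and $\nu(d+1,k)\ge\nu(d,k)+k-1$. Hence $\nu(d,k)\ge d(k-1)+1$.

*Proof.* The first assertion is clear. Let $S$ be a system of dimension at most $d$, with no $k$-anticlique, on a space $H$ of dimension $\nu(d,k)-1$. Then $S\oplus\mathbb RI_{k-1}$ is a system of dimension at most $d+1$ on $H\oplus\mathbb C^{k-1}$.

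Suppose it has a $k$-anticlique $U$. The compression of $0\oplus I_{k-1}$ to $U$ is scalar and has rank less than $k$, so it is zero. Thus $U\subset H$, a contradiction. ∎

## 3. The local-to-global principle and Ramsey numbers

### Proof of Theorem B

Put $d=\dim S$ and consider the real algebraic set
$$\mathcal I=\{(A,V)\in S\times\mathbb C^{n\times s}: V^*AV=0\}.$$

**Step 1: project to $V$.** For fixed $V$, the linear map $A\mapsto V^*AV$ on $S$ has rank $\dim S|_{\operatorname{ran}V}\le D$. Therefore
$$\dim\mathcal I\ge 2ns+d-D. \tag{2}$$

**Step 2: project to $A$.** Partition $\mathcal I$ into finitely many semialgebraic pieces according to
$$\rho=\operatorname{rank}A,\qquad a=\operatorname{rank}(AV).$$
Fix a nonempty piece of dimension $\dim\mathcal I$. We bound the dimension of its fibre over $A$.

Write $V=V_0+V_1$, with the columns of $V_0$ in $\ker A$ and those of $V_1$ in $\operatorname{ran}A$. The matrix $V_0$ contributes $2(n-\rho)s$ parameters. The range of $V_1$ is an $a$-dimensional isotropic subspace for the nondegenerate Hermitian form defined by $A$ on $\operatorname{ran}A$. In particular,
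$$2a\le\rho .$$

The map $Z\mapsto Z^*AZ$, with values in the Hermitian $a\times a$ matrices, is a submersion at every injective $Z:\mathbb C^a\to\operatorname{ran}A$, because $AZ$ is injective. Hence the isotropic subspaces have codimension $a^2$ in the Grassmannian, and form a manifold of dimension $2a(\rho-a)-a^2$. Once its range is chosen, $V_1$ has $2as$ parameters.

Adding these counts, the fibre has dimension at most $2ns-c$, where
$$c=2(\rho-a)(s-a)+a^2 .$$
Let $S_\rho$ be the set of elements of $S$ of rank $\rho$. Comparison with (2) gives
$$(d-\dim S_\rho)+c\le D. \tag{3}$$
If $a=s$, then $c=s^2>D$, contradicting (3). Thus $a<s$, and
$$c\ge2(\rho-a)\ge\rho. \tag{4}$$

**Step 3: pass to a kernel.** The semialgebraic set $S_\rho$ contains a smooth submanifold $M$ of dimension $\dim S_\rho$. Choose $A\in M$ and let $W=\ker A$.

Let $A(t)$ be a smooth curve in $M$ with $A(0)=A$. Its rank is constant, so the orthogonal projections $P(t)$ onto $\ker A(t)$ depend smoothly on $t$. Differentiating $P(t)A(t)P(t)=0$, and using $AP(0)=P(0)A=0$, gives
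$$P(0)A'(0)P(0)=0.$$
So the whole tangent space $T_AM\subset S$ compresses to zero on $W$. Hence $\dim S|_W\le d-\dim S_\rho$. Since $\operatorname{codim}W=\rho$, inequalities (3) and (4) give
$$\operatorname{codim}W+\dim S|_W\le D .$$

**Step 4: find the code.** Suppose $n\ge\nu(D,k)$. By Lemma 1, $n>D\ge\rho$, so $W\ne0$ and $1\le\dim S|_W\le D-\rho$. By Lemma 1 again,
$$\dim W=n-\rho\ge\nu(D,k)-\rho\ge\nu(D-\rho,k).$$
Thus $S|_W$ has a $k$-anticlique, which is also one for $S$. ∎

### Proof of Theorem A

Put $D=s^2-1$. A system of dimension at most $D$ has no $s$-clique, so $QR(s,k)\ge\nu(D,k)$.

Conversely, a system with no $s$-clique satisfies $\dim S|_U\le D$ whenever $\dim U\le s$. Theorem B gives $QR(s,k)\le\nu(D,k)$.

The value $QR(s,2)=s^2$ now follows from (1). The general lower bound is Lemma 1. The upper bound follows from Theorem D(a), proved independently in Section 5, since $\lfloor\sqrt{s^2-2}\rfloor=s-1$. ∎

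## 4. Upper Turán numbers

**Lemma 2.** Let $2\le j\le n$. Let $\mathcal N$ be a real space of traceless Hermitian operators on an $n$-dimensional complex Hilbert space, with $\dim\mathcal N\le j^2-4$. Then some subspace of codimension $j-2$ contains the range of no nonzero element of $\mathcal N$.

*Proof.* We use induction on $j$. The assertion is trivial when $\mathcal N=0$, which includes the case $j=2$. Assume $\mathcal N\ne0$ and $j\ge3$.

Let $r$ be the maximum, over all vectors $e$, of the real dimension of $\mathcal Ne$. This maximum is attained on a dense open set. We can therefore choose a maximizing $e$ such that $e^*Te\ne0$ for some $T\in\mathcal N$. Put
$$\mathcal N_0=\{T\in\mathcal N:Te=0\}.$$
These are exactly the elements of $\mathcal N$ with range in $e^\perp$. We regard them as traceless operators on $e^\perp$.

*Case 1: $r\ge2j-1$.* Then
$$\dim\mathcal N_0\le j^2-4-(2j-1)=(j-1)^2-4.$$
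By induction there is a suitable subspace of codimension $j-3$ in $e^\perp$. It has codimension $j-2$ in the whole space.

*Case 2: $r\le2j-2$.* Choose $T_1,\dots,T_r\in\mathcal N$ such that the vectors $T_ie$ form a real basis of $\mathcal Ne$. Let $T\in\mathcal N_0$ and let $x$ be any vector. For real $t\ne0$ we have $Tx=t^{-1}T(e+tx)$. By maximality of $r$, the vectors
$$T_1(e+tx),\ \dots,\ T_r(e+tx),\ Tx$$
are dependent over $\mathbb R$. Letting $t\to0$ shows that $Tx\in\mathcal Ne$.

Let $Q$ be the sum of the ranges of all elements of $\mathcal N_0$. It is a complex subspace contained in $\mathcal Ne\cap e^\perp$. By the choice of $e$, this intersection is a proper real subspace of $\mathcal Ne$. Hence
$$2\dim Q\le r-1\le2j-3,$$
so $\dim Q\le j-2$.

Choose $U$ of codimension $j-3$ in $e^\perp$ with $\dim(U\cap Q)\le1$. An element of $\mathcal N$ with range in $U$ lies in $\mathcal N_0$, so its range lies in $U\cap Q$. It is a traceless Hermitian operator of rank at most one, and is therefore zero. ∎

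### Proof of Theorem C

Put $s=k+1$ and $j=n-s+2$. The claimed value equals $n^2-j^2+3$.

Suppose $\dim S\ge n^2-j^2+4$. Let $\mathcal N$ be the orthogonal complement of $S$ in the Hermitian matrices. Its elements are traceless because $I\in S$, and $\dim\mathcal N\le j^2-4$. By Lemma 2, some $s$-dimensional subspace $U$ contains the range of no nonzero element of $\mathcal N$.

A Hermitian operator on $U$ that is orthogonal to $S|_U$, when extended by zero, is an element of $\mathcal N$ with range in $U$. It must vanish, so $U$ is an $s$-clique.

For the lower bound we recall Weaver's example [W2]. Fix a $j$-dimensional subspace $W$ and a three-dimensional system $S_0$ on $W$. Let $S$ consist of all Hermitian matrices whose compression to $W$ lies in $S_0$. Then $\dim S=n^2-j^2+3$.

Every $s$-dimensional subspace contains a two-dimensional subspace of $W$, and the latter is not a clique. Since subspaces of cliques are cliques, $S$ has no $s$-clique. ∎

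## 5. Codes from second variations

Let $m=d-1$ and $S=\operatorname{span}(I,A_1,\dots,A_m)$. We do not assume that the $A_a$ are independent. Let $n\ge k$. On the compact set of isometries $V:\mathbb C^k\to\mathbb C^n$, define
$$F(V)=\sum_{a=1}^m\Big\|V^*A_aV-\tfrac1k\operatorname{tr}(V^*A_aV)I\Big\|^2 .$$
Then $F(V)=0$ exactly when $\operatorname{ran}V$ is an anticlique.

### 5.1 Conditions at a positive minimum

Suppose there is no $k$-anticlique, and let $V$ minimize $F$. Write
$$V^*A_aV=\lambda_aI+T_a,\qquad \operatorname{tr}T_a=0,\qquad B_a=(I-VV^*)A_aV .$$
Let $E\subset\mathbb C^k$ be the sum of the ranges of the $T_a$, and put $\rho=\dim E$. The $T_a$ are traceless and not all zero, so $\rho\ge2$. Their common kernel is $E^\perp$.

For an $n\times k$ matrix $Y$ with $V^*Y=0$, consider the isometries
$$V_t=(V+tY)(I+t^2Y^*Y)^{-1/2}.$$
Expanding gives
$$
\begin{aligned}
V_t^*(A_a-\lambda_aI)V_t={}&T_a+t(Y^*B_a+B_a^*Y)\\
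&+t^2\Big(Y^*(A_a-\lambda_aI)Y-\tfrac12(Y^*YT_a+T_aY^*Y)\Big)+O(t^3).
\end{aligned}
$$
The first variation of $F$ vanishes for every $Y$, so
$$\sum_aB_aT_a=0. \tag{5}$$
If every $Y^*B_a+B_a^*Y$ is scalar, nonnegativity of the second variation gives
$$\sum_a\operatorname{tr}\big((A_a-\lambda_aI)YT_aY^*\big)\ \ge\ \sum_a\|YT_a\|^2. \tag{6}$$

Consider the linear map
$$\Gamma:(\mathbb C^k)^m\to(\operatorname{ran}V)^\perp,\qquad \Gamma(R_1,\dots,R_m)=\sum_aB_aR_a .$$
This map is onto. Otherwise choose a unit vector $w$ orthogonal to $\operatorname{ran}V$ and to $\operatorname{ran}\Gamma$, and sum (6) over $Y=we_i^*$ for $1\le i\le k$. The left sides sum to zero because $\operatorname{tr}T_a=0$. The right sides sum to $F(V)>0$, a contradiction.

It follows that $\mathcal R=\ker\Gamma$ has complex dimension
$$r=mk-(n-k)=dk-n .$$
By (5), it contains the $\rho$-dimensional subspace
$$\mathcal R_0=\{(T_1z,\dots,T_mz):z\in\mathbb C^k\}.$$
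Thus $2\le\rho\le\min(k,r)$.

Call a tuple $\psi=(\psi_1,\dots,\psi_m)$ of $k\times k$ matrices *admissible* if each $\psi_a+\psi_a^*$ is scalar and $\sum_a\psi_aR_a=0$ for every $R\in\mathcal R$.

**Lemma 3.** Suppose a finite family of admissible tuples $\psi^\alpha$ satisfies
$$\sum_\alpha(\psi_b^\alpha)^*T_a\psi_c^\alpha=0\qquad\text{for all }a,b,c. \tag{7}$$
Then $T_a\psi^\alpha_c=0$ for all $a,c,\alpha$.

*Proof.* The map $R\mapsto\sum_a\psi_a^\alpha R_a$ vanishes on $\ker\Gamma$. So there is a matrix $Y_\alpha$ with $V^*Y_\alpha=0$ and $Y_\alpha^*B_a=\psi_a^\alpha$ for all $a$. Inequality (6) applies to each $Y_\alpha$.

Condition (7) says that
$$B_b^*\Big(\sum_\alpha Y_\alpha T_aY_\alpha^*\Big)B_c=0 .$$
Since $\Gamma$ is onto, $\sum_\alpha Y_\alpha T_aY_\alpha^*=0$. Summing (6) over $\alpha$ gives $Y_\alpha T_a=0$. Hence $T_a\psi_c^\alpha=T_aY_\alpha^*B_c=0$. ∎

We prove Theorem D(a) and (b) by constructing families that contradict Lemma 3.

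### 5.2 Proof of Theorem D(a)

Take $n=dk-r$, where either $r=\lfloor\sqrt m\rfloor$, or $m\ge k^2$ and $r=\lfloor(m+k^2)/(2k)\rfloor$. Suppose there is no $k$-anticlique. In both cases
$$\rho(2r-\rho)\le m. \tag{8}$$
In the first case the left side is at most $r^2$. In the second case $\rho\le k\le r$, so it is at most $k(2r-k)$.

Let $\Pi$ be the orthogonal projection onto $E$. We seek a nonzero $\tau\in\mathbb R^m$ such that
$$\sum_a\tau_a\Pi R_a=0\qquad\text{for all }R\in\mathcal R .$$
On $\mathcal R_0$ this means $\sum_a\tau_aT_a=0$, which imposes at most $\rho^2-1$ real conditions. A complement of $\mathcal R_0$ in $\mathcal R$ imposes at most $2\rho(r-\rho)$ more. By (8), the total is less than $m$, so such a $\tau$ exists.

Let $H_\alpha$ run through an orthonormal basis of the Hermitian operators on $E$, extended by zero on $E^\perp$. The tuples
$$\psi_a^\alpha=i\tau_aH_\alpha$$
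are admissible. They satisfy (7), because
$$\sum_\alpha H_\alpha T_aH_\alpha=(\operatorname{tr}T_a)\Pi=0 .$$
But $T_a\psi_c^\alpha\neq0$ for some $a,c,\alpha$. This contradicts Lemma 3. ∎

### 5.3 Proof of Theorem D(b)

The lower bound is Lemma 1. For the upper bound, let $m=3$, $k\ge4$ and $n=4k-3$. We first remove a degenerate configuration.

Call $(A_1,A_2,A_3)$ *exceptional* if there exist

* an isometry $V_0:\mathbb C^3\to\mathbb C^n$ and real numbers $\lambda_a$,
* traceless Hermitian $2\times2$ matrices $T_a$, not all zero, and
* vectors $u_a\in\mathbb C^2$ and a nonzero vector $c\in\mathbb R^3$,

such that, with $B_a^0=(I-V_0V_0^*)A_aV_0$,
$$V_0^*A_aV_0=\lambda_aI+(T_a\oplus0),\qquad \sum_aB_a^0(T_a\oplus0)=0,\qquad \sum_aB_a^0\binom{u_a}{c_a}=0. \tag{9}$$

**Lemma 4.** The nonexceptional triples are dense.

*Proof.* Let $\mathcal E$ be the semialgebraic set of pairs $((A_a),V_0)$ for which such data exist. Fix $V_0$ and write the $A_a$ in block form relative to its range. The space of all triples has dimension $3n^2$.

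The first condition in (9) confines the three upper-left blocks to a 12-dimensional subspace of a 27-dimensional space. This is codimension 15.

Given the $T_a$, the data $(u,c)$ matter only up to real scaling and the replacements $u_a\mapsto u_a+T_ax$, with $x\in\mathbb C^2$. They therefore contribute $15-1-4=10$ parameters.

Given these parameters, the last two conditions require the $(n-3)\times9$ matrix $[B_1^0\ B_2^0\ B_3^0]$ to vanish on a specified three-dimensional complex subspace. This is codimension $6(n-3)$.

The isometries $V_0$ form a manifold of dimension $6n-9$. Hence
$$\dim\mathcal E\le(6n-9)+3n^2-15+10-6(n-3)=3n^2+4 .$$

The group $U(2)\times U(1)$ acts freely on $\mathcal E$ by right multiplication on $V_0$, without changing the triple. Indeed, after such a change of basis, the last relation in (9) can be multiplied by a phase to make $c$ real again. This group has dimension 5. So the exceptional triples form a semialgebraic set of dimension at most $3n^2-1$. ∎

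By compactness of the Grassmannian, the triples having a $k$-anticlique form a closed set. It therefore suffices to treat a nonexceptional triple. Suppose it has no $k$-anticlique, and use the notation of Section 5.1. Now $r=3$, so $\rho$ is 2 or 3.

**Case $\rho=3$.** Here $\mathcal R=\mathcal R_0$. By the theorem of Au-Yeung and Poon [AP], the joint numerical range of three Hermitian operators on a complex space of dimension at least three is convex. The $T_a$ are traceless on $E$, so there is a unit vector $x\in E$ with
$$x^*T_ax=0\qquad(a=1,2,3).$$
The three vectors $T_ax$ lie in the two-dimensional space $E\cap x^\perp$. Choose $\gamma\in\mathbb C^3\setminus\{0\}$ with $\sum_a\gamma_aT_ax=0$.

Since $k\ge4$, there is a unit vector $y\in E^\perp$. Put
$$\psi_a=\bar\gamma_a\,yx^*-\gamma_a\,xy^* .$$
These matrices are skew-Hermitian, and
$$\sum_a\psi_aT_a=y\Big(\sum_a\gamma_aT_ax\Big)^*=0 .$$
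Thus $\psi$ is admissible.

We have $T_a\psi_c=-\gamma_cT_axy^*$. Since $T_ax$ is orthogonal to both $x$ and $y$, it follows that $\psi_b^*T_a\psi_c=0$. But some $T_ax$ is nonzero, because $x\in E$. So some $T_a\psi_c$ is nonzero, contradicting Lemma 3.

**Case $\rho=2$.** Write $\mathcal R=\mathcal R_0\oplus\mathbb CR$. Decompose $R_a=u_a+z_a$, with $u_a\in E$ and $z_a\in E^\perp$.

We claim that for every $t\in\mathbb R^3$ there are skew-Hermitian operators $K_a$ on $E^\perp$ such that
$$\sum_a(t_aI+K_a)z_a=0. \tag{10}$$
This is clear if all $z_a$ vanish. Otherwise it suffices to show that the real-linear map $(K_a)\mapsto\sum_aK_az_a$ is onto $E^\perp$.

If it is not onto, there is a unit vector $z\in E^\perp$ with $\operatorname{Re}(z^*Kz_a)=0$ for every $a$ and every skew-Hermitian $K$. Then each $z_az^*$ is Hermitian. So $z_a=c_az$, with $c\in\mathbb R^3\setminus\{0\}$.

Let $V_0$ be the restriction of $V$ to $E\oplus\mathbb Cz$. This subspace is invariant under every $T_a$, so $B_a^0$ is the corresponding restriction of $B_a$. Equation (5) and the relation $\Gamma R=0$ now give (9). The triple is then exceptional, contrary to assumption. This proves the claim.

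Identify $E$ with $\mathbb C^2$. Let $\mathbb H\subset M_2(\mathbb C)$ be the quaternion algebra with real basis
$$\mathcal Q=\{I,i\sigma_1,i\sigma_2,i\sigma_3\},$$
where the $\sigma_j$ are the Pauli matrices. Consider the equations
$$\sum_a\kappa_aT_a=0,\qquad\sum_a\kappa_au_a=0$$
in the unknown $\kappa\in\mathbb H^3$. Since $iT_a\in\mathbb H$, each equation imposes at most four real conditions. There are twelve real unknowns, so there is a nonzero solution.

For $q\in\mathcal Q$, put $t_a^q=\frac12\operatorname{tr}(q\kappa_a)\in\mathbb R$, and choose $K_a^q$ satisfying (10) for $t=t^q$. On $E\oplus E^\perp$ define
$$\psi_a^q=q\kappa_a\oplus(t_a^qI+K_a^q).$$
Then $\psi_a^q+(\psi_a^q)^*=2t_a^qI$. Also $\psi^q$ annihilates both $\mathcal R_0$ and $R$, so it is admissible.

For every $2\times2$ matrix $T$ we have $\sum_{q\in\mathcal Q}q^*Tq=2(\operatorname{tr}T)I$. Therefore
$$\sum_q(\psi_b^q)^*T_a\psi_c^q=\kappa_b^*\Big(\sum_qq^*T_aq\Big)\kappa_c\oplus0=0 .$$
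Nonzero quaternions are invertible, so $T_a\kappa_c\ne0$ for some $a,c$. This contradicts Lemma 3. ∎

## 6. Qutrit codes from Morse theory

We prove Theorem D(c). The case $d=1$ is trivial. Let $m=d-1\ge1$, $A_0=I$ and $2n\ge5d$. On
$$X=(\mathbb{CP}^{n-1})^3$$
define the smooth function
$$f([v_1],[v_2],[v_3])=\sum_{i<j}\sum_{a=0}^m|v_i^*A_av_j|^2,$$
where the $v_i$ are unit vectors. At a zero of $f$, the $v_i$ are orthonormal and every $A_a$ compresses to a diagonal matrix. We need a zero at which also $\Phi(v_1)=\Phi(v_2)=\Phi(v_3)$.

**Lemma 5.** At every critical point with $f>0$, the Hessian of $f$ is negative definite on a real subspace of dimension at least $2n-3d-1$.

*Proof.* Put
$$\alpha_a=v_1^*A_av_2,\qquad\beta_a=v_1^*A_av_3,\qquad\gamma_a=v_3^*A_av_2 .$$
After permuting the vectors, we may assume $\alpha\ne0$.

Keep $v_3$ fixed. Replace $v_1,v_2$ by $v_1+x$ and $v_2+y$, where $x\perp v_1$ and $y\perp v_2$. Give the space of pairs $(x,y)$ the complex structure
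$$\zeta\cdot(x,y)=(\bar\zeta x,\zeta y).$$
Its complex dimension is $2n-2$, and the following $3d$ functionals are complex-linear:
$$\ell_a=x^*A_av_2+v_1^*A_ay,\qquad \ell'_a=x^*A_av_3,\qquad \ell''_a=v_3^*A_ay .$$
In these coordinates,
$$f=\frac{\sum_a|\alpha_a+\ell_a+x^*A_ay|^2}{(1+\|x\|^2)(1+\|y\|^2)}
+\frac{\sum_a|\beta_a+\ell'_a|^2}{1+\|x\|^2}
+\frac{\sum_a|\gamma_a+\ell''_a|^2}{1+\|y\|^2}.$$

Criticality says that the complex-linear functional
$$\sum_a(\bar\alpha_a\ell_a+\bar\beta_a\ell'_a+\bar\gamma_a\ell''_a)$$
has zero real part, so it is zero. Since $\alpha\ne0$, the $3d$ functionals are dependent. Their common kernel $K$ therefore has complex dimension at least
$$(2n-2)-(3d-1)=2n-3d-1 .$$

On $K$, the quadratic term of $f$ is
$$2\operatorname{Re}\sum_a\bar\alpha_a\,x^*A_ay-(\|\alpha\|^2+\|\beta\|^2)\|x\|^2-(\|\alpha\|^2+\|\gamma\|^2)\|y\|^2 .$$
The first summand changes sign when $(x,y)$ is multiplied by $i$. It is therefore nonpositive on a real subspace of $K$ of dimension at least $\dim_{\mathbb C}K$. The other two summands together are negative definite. ∎

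### Proof of Theorem D(c)

Let $G=\mathbb Z/3$ act by cyclic permutation on $X$ and on
$$L=\{(y_1,y_2,y_3)\in(\mathbb R^m)^3:y_1+y_2+y_3=0\}.$$
Define an equivariant map $h:X\to L$ by
$$h_i=\Phi(v_i)-\tfrac13\sum_{j=1}^3\Phi(v_j).$$
A common zero of $f$ and $h$ spans a 3-anticlique. Suppose there is none. By compactness and Sard's theorem, there is a regular value $\varepsilon>0$ of $f$ such that $h$ has no zero on the $G$-invariant set
$$X_\varepsilon=\{f\le\varepsilon\}.$$

Since $2n\ge5d$, the bound in Lemma 5 is at least $2m+1$. Perturb $f$ slightly in the $C^2$ topology, away from $X_\varepsilon$, to make it Morse on $\{f\ge\varepsilon\}$. The perturbation need not be equivariant. The critical set of $f$ in this region is compact, and a lower bound on the negative index is an open condition. So for a sufficiently small perturbation, all critical points there have index at least $2m+1$.

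Up to homotopy, $X$ is thus obtained from $X_\varepsilon$ by attaching cells of dimension at least $2m+1$. With coefficients in $\mathbb F_3$,
$$H^q(X,X_\varepsilon)=0\qquad(q\le2m).$$
The Serre spectral sequence of the Borel construction gives $H_G^{2m}(X,X_\varepsilon)=0$. Hence the restriction map
$$H_G^{2m}(X)\longrightarrow H_G^{2m}(X_\varepsilon) \tag{11}$$
is injective.

The representation $L$ is a sum of $m$ copies of the rotation representation of $G$ on $\mathbb R^2$. Its Euler class is therefore $\pm u^m\ne0$, where $u$ generates $H^2(BG;\mathbb F_3)$. The image of this class in $H_G^{2m}(X)$ is nonzero, because $X$ has $G$-fixed points $([v],[v],[v])$.

Its image in $H_G^{2m}(X_\varepsilon)$ is zero, because $h$ gives a nowhere-zero section of the associated vector bundle there. This contradicts the injectivity of (11). ∎

**Remark.** The same argument with two factors and $G=\mathbb Z/2$ gives a topological proof of Liu's theorem (1). Only the $d$ functionals $\ell_a$ occur, so the index is at least $2n-d-1$. This exceeds $m$ when $n\ge d+1$. The obstruction is then the top Stiefel–Whitney class of $m$ copies of the sign representation.
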